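\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\tY}{\tilde Y}
\newcommand{\tX}{\tilde X}
\newcommand{\tF}{\tilde F}
\newcommand{\tf}{\tilde f}
\newcommand{\ty}{\tilde y}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of differentiable rigidity\\ under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the following theorem of Bessi\`eres, Besson, Courtois and Gallot. Let $f:Y\to X$ be a map of degree one from a closed Riemannian $n$-manifold with Ricci curvature at least $-(n-1)$ to a closed hyperbolic $n$-manifold of diameter at most $D$, where $n\geq 3$. If $\vol(Y)\leq(1+\varepsilon(n,D))\vol(X)$, then $f$ is homotopic to a diffeomorphism. We lift the geodesic flow of $X$ through the natural map to a volume preserving flow. It follows that this map almost covers balls by balls of the same radius, and a count of volumes shows that $Y$ is Gromov--Hausdorff close to $X$. No limit space is constructed.
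\end{abstract}

\section{Introduction}

Manifolds are assumed connected, and oriented whenever a degree is mentioned. One says that a closed manifold $Y$ \emph{dominates} a closed manifold $X$ when some continuous map $f:Y\to X$ has degree one. If $X$ is hyperbolic, domination forces a sharp lower bound on volume, found by Besson, Courtois and Gallot.

\begin{theorem}[\cite{BCG}]
If $Y$ dominates a closed hyperbolic manifold $(X,g_0)$ of dimension $n\geq3$, every metric $g$ on $Y$ with $\ric_g\geq-(n-1)g$ satisfies $\vol_g(Y)\geq\vol_{g_0}(X)$. In the case of equality the two manifolds are isometric.
\end{theorem}

Bessi\`eres \cite{Be} showed that $Y$ is diffeomorphic to $X$ as soon as its minimal volume equals $\vol_{g_0}(X)$. Bessi\`eres, Besson, Courtois and Gallot then obtained the following gap theorem, in which nothing is assumed about the diameter of $Y$.

\begin{theorem}[\cite{BBCG}]\label{main}
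For every $n\geq3$ and $D>0$ there is $\varepsilon=\varepsilon(n,D)>0$ with the following property. Let $(X,g_0)$ be a closed hyperbolic $n$-manifold of diameter at most $D$, let $Y$ be a closed $n$-manifold, and let $f:Y\to X$ be continuous of degree one. Then $f$ is homotopic to a diffeomorphism if and only if $Y$ carries a metric $g$ with
\begin{align}
\ric_g&\geq-(n-1)g,\label{ric}\\
\vol_g(Y)&\leq(1+\varepsilon)\vol_{g_0}(X).\label{vol}
\end{align}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. All the work, here as in \cite{BBCG}, lies in the next statement, where $\dgh$ is the Gromov--Hausdorff distance.

\begin{theorem}\label{close}
Let $(X,g_0)$ be a closed hyperbolic manifold of dimension $n\geq3$ and let $s>0$. There is $\varepsilon=\varepsilon(X,s)>0$ such that $\dgh(Y,X)\leq3s$ for every closed Riemannian $n$-manifold $(Y,g)$ which dominates $X$ and satisfies \eqref{ric} and \eqref{vol}.
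\end{theorem}

We prove Theorem \ref{close} in full. Beyond calculus, the proof uses the Bishop--Gromov inequality, the area formula and the invariance of the Liouville measure. The passage to Theorem \ref{main} takes a few lines and is the same as in \cite{BBCG}. It rests on classical facts about hyperbolic manifolds and on the stability theorem of Cheeger and Colding.

\begin{theorem}[{\cite[Theorem A.1.12]{CC}}]\label{stab}
For every closed Riemannian $n$-manifold $X$ there is $s_X>0$ such that any closed Riemannian $n$-manifold $(Y,g)$ satisfying \eqref{ric} and $\dgh(Y,X)<s_X$ is diffeomorphic to $X$.
\end{theorem}

\subsection{Outline of the proof}

The barycentre method deforms $f$ to a map $F$ whose Jacobian is at most about $1$, and whose differential is almost isometric outside a set of small volume. The difficulty is to deduce from this a statement about distances.

We do so by lifting the geodesics of $X$ to $Y$. Since $dF$ need not be invertible, we use its adjugate (the transposed matrix of cofactors) in place of its inverse. This defines a flow on the pull-back of the unit tangent bundle of $X$, and \emph{this flow preserves volume, whatever the smooth map $F$}. Most trajectories therefore spend almost all their time where $dF$ is almost isometric. Consequently, for most $y$, the image of $B(y,r)$ contains nearly all of $B(F(y),r)$.

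Two observations finish the proof. Two disjoint balls of $Y$ cannot both cover the same ball of $X$, because $Y$ has no volume to spare; so $F$ does not shorten distances by much. A ball of radius $r$ in the universal cover of $Y$ cannot cover a hyperbolic ball of radius $r$ together with a second, disjoint ball, because of Bishop's inequality; so $F$ does not lengthen distances by much.

Section 2 fixes the notation and Section 3 constructs $F$. The flow is studied in Section 4, and the theorems are proved in Section 5.

\subsection{Earlier proofs, borrowed ideas}

The proof in \cite{BBCG} finds a non-collapsed ball by Gromov's isolation theorem and shows, by the segment inequality, that the natural maps are almost $1$-Lipschitz around it. It then passes to a pointed limit space. The limit map is proved to be an isometry by means of volume convergence, the bound on the dimension of the singular set, the connectedness of the almost regular set and a local degree argument. This last step has been generalised to Lipschitz-volume rigidity theorems in \cite{LW,CDNPSW,LPQ}, which also rest on the structure theory of singular spaces; \cite{CDNPSW} contains an analogue of Theorem \ref{main} for RCD spaces of bounded diameter.

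The work closest to ours is that of Song \cite{So}. He proves a stability theorem for the volume entropy of metrics on $X$, with no curvature assumption, and notes that the result of \cite{BBCG} should follow from it and Theorem \ref{stab}. His proof uses Wenger's compactness theorem for integral current spaces, a curve lifting argument based on the coarea formula, and the equidistribution of geodesic spheres. The plan of first bounding distances in $Y$ from above, by lifting curves of $X$, is already there. The present proof needs none of the tools listed in these two paragraphs.

Section 3 is in substance due to Besson, Courtois and Gallot \cite{BCG}, and its estimates appear in \cite{BBCG} as well. We include short proofs. Barycentres are taken inside $\HH^n$, as in \cite{Sa}, using the function $\log\cosh$ of the distance, as in \cite{JK}. Following the preimage of a line by means of the adjugate is the global Newton method of Branin \cite{Br} and Smale \cite{Sm}. The invariance of volume in Lemma \ref{flow} is a form of Piola's identity, which is applied to almost isometric maps between fixed manifolds in \cite{KMS}. Using an invariant measure to turn an integral bound into a bound along most geodesics is an idea of Colding \cite{Co}. Volume counts with two balls occur, at small scales in the limit space, in \cite{BBCG,LW}. Our contribution is the use of the lifted flow to prove Proposition \ref{balls}, and the direct deduction of Theorem \ref{close} from it.

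\section{Some standard volume estimates}

Until the proof of Theorem \ref{close} is complete, $(X,g_0)$ is fixed, $(Y,g)$ satisfies \eqref{ric}, and $f:Y\to X$ has degree one. We may take $f$ smooth. We write $\rho$ for the distance of $Y$ and of its universal cover $\tY$, and $\rho_0$ for that of $X$ and of $\tX=\HH^n$. Balls are open, and $\|\cdot\|$ is the operator norm. We set
$$R=\diam(X)+1 .$$
A map of degree one is onto and induces a surjection of fundamental groups. Hence a lift $\tf:\tY\to\tX$ of $f$ is onto. It is also Lipschitz.

Let $V(r)$ be the volume of a ball of radius $r$ in $\HH^n$. In $Y$ and in $\tY$, the inequalities of Bishop and Bishop--Gromov read
\begin{equation}\label{BG}
\vol B(y,r)\leq V(r),\qquad
\frac{\vol B(y,r)}{\vol B(y,r')}\geq\frac{V(r)}{V(r')}\qquad(0<r\leq r').
\end{equation}
For a $C^1$ map $F$ between oriented Riemannian $n$-manifolds, $\jac F=\det dF$ is the signed Jacobian. The area formula states that, for every Borel set $E$,
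\begin{equation}\label{area}
\int_E|\jac F|=\int\#\big(E\cap F^{-1}(x)\big)\,dx\ \geq\ \vol F(E).
\end{equation}

\section{The natural maps}

\subsection{Construction}

For $z\in\tY$ and $x\in\tX$ put $b_z(x)=\log\cosh\rho_0(x,\tf(z))$. In $\HH^n$ the function $u=\cosh\rho_0(\cdot,x')$ is smooth and satisfies $\nabla^2u=u\,g_0$. Hence
\begin{equation}\label{hess}
|\nabla b_z|<1,\qquad\nabla^2b_z=g_0-db_z\otimes db_z .
\end{equation}
Fix $c>n-1$. By \eqref{BG}, for each $y\in\tY$ the measure $e^{-c\rho(y,z)}dz$ on $\tY$ has finite mass and finite first moment. Let $\sigma_y$ be the probability measure proportional to it. The function $x\mapsto\int b_z(x)\,d\sigma_y(z)$ is finite and proper, since $|b_z-\rho_0(\cdot,\tf(z))|\leq\log2$. It is strictly convex by \eqref{hess}. We define $F_c(y)$ to be its minimum point, that is, the unique solution $x$ of
\begin{equation}\label{bar}
\int_{\tY}\nabla b_z(x)\,e^{-c\rho(y,z)}\,dz=0 .
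\end{equation}

The functions $\rho_z=\rho(\cdot,z)$ are $1$-Lipschitz. Given $y$, for almost every $z$ the function $\rho_z$ is smooth near $y$ with gradient of norm one, because the cut locus of $y$ has measure zero. By dominated convergence the left side of \eqref{bar} is $C^1$ in $(x,y)$. Its covariant derivative in $x$ is positive definite, so $F_c$ is $C^1$ by the implicit function theorem.

The map $F_c$ has the same equivariance as $\tf$. It therefore descends to a map $Y\to X$, still written $F_c$, and geodesic interpolation gives a homotopy from $f$ to $F_c$.

\subsection{Three lemmas}

Define a symmetric endomorphism $H=H_y$ of $T_{F_c(y)}\tX$ by
$$\langle Hv,v\rangle=\int db_z(v)^2\,d\sigma_y(z).$$
We have $\tr H<1$ by \eqref{hess}. Moreover $H$ is positive definite: as $\tf$ is onto, for $v\neq0$ the continuous function $z\mapsto db_z(v)$ is not identically zero. Put
$$\varphi(t)=\frac{n-1}{\sqrt n}\cdot\frac{\sqrt t}{1-t}\qquad(0\leq t<1).$$
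This function is increasing, and $\varphi(1/n)=1$.

\begin{lemma}\label{diff}
At every point, $\|dF_c\|\leq c/(1-\|H\|)$ and
$$dF_c=\frac{c}{n-1}\,\varphi(H)\,N$$
for a linear map $N$ with $\tr(N^*N)\leq n$.
\end{lemma}

\begin{proof}
Differentiating \eqref{bar} in a direction $u\in T_y\tY$ and using \eqref{hess}, we get
$$(I-H)\,dF_c(u)=c\,P(u),\qquad\text{where}\quad P(u)=\int d\rho_z(u)\,\nabla b_z\,d\sigma_y(z).$$
Since $\|P\|\leq1$, the first claim follows. The formula holds with $N=\sqrt n\,H^{-1/2}P$. For a unit vector $v$ we have $\int db_z(H^{-1/2}v)^2d\sigma_y=1$, so by the Cauchy--Schwarz inequality
$$\langle Nu,v\rangle^2=n\Big(\int d\rho_z(u)\,db_z(H^{-1/2}v)\,d\sigma_y\Big)^2\leq n\int d\rho_z(u)^2\,d\sigma_y .$$
Take the maximum over $v$, then sum over an orthonormal basis of vectors $u$.
\end{proof}

The next lemma is a version of the inequality of \cite[Appendix B]{BCG}.

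\begin{lemma}\label{alg}
Let $n\geq3$. On $\Delta=\{\lambda\in[0,1)^n:\sum\lambda_i\leq1\}$, the function $\Phi(\lambda)=\prod\varphi(\lambda_i)$ is at most $1$. Every sequence along which $\Phi\to1$ converges to $(\frac1n,\dots,\frac1n)$.
\end{lemma}

\begin{proof}
If one coordinate equals $1-t$, the others have sum at most $t$, and the arithmetic--geometric mean inequality gives
$$\Phi(\lambda)\leq\frac{(n-1)^{(n+1)/2}}{n^{n/2}}\cdot\frac{t^{(n-3)/2}}{(1-t)^{n-1}} .$$
As $t\to0$ this tends to $0$ if $n\geq4$, and to $4/\sqrt{27}<1$ if $n=3$. Since $\Phi(\frac1n,\dots,\frac1n)=1$, every limit point $\lambda$ of a maximising sequence lies in $\Delta$ and is a maximum point. It suffices to show that $\lambda=(\frac1n,\dots,\frac1n)$.

The $\lambda_i$ are positive, and their sum is $1$ because $\varphi$ is increasing. By Lagrange's rule, $(\log\varphi)'(t)=\frac{1+t}{2t(1-t)}$ takes the same value at the smallest coordinate $a$ and at the largest coordinate $b$. Clearing denominators gives
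$$(b-a)(1-a-b-ab)=0 .$$
There is a third coordinate, so $1-a-b\geq a>ab$. Hence $a=b$.
\end{proof}

\begin{lemma}\label{lip}
If $\|H_y\|\leq1/2$, then $\|dF_c\|\leq4c$ at every point within distance $1/(40c)$ of $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{diff}, $\|dF_c\|\leq4c$ wherever $\|H\|\leq3/4$. Suppose that, along a unit speed geodesic $y(t)$ issuing from $y$, the norm $\|H\|$ first reaches $3/4$ at time $T$. Let $v(t)$ be a parallel unit field along $F_c(y(t))$ with $\langle Hv,v\rangle=3/4$ at time $T$. By \eqref{hess}, the function $db_z(v(t))^2$ is at most $1$, and its derivative is at most $2\|dF_c\|$ in absolute value. The logarithm of the density of $\sigma_{y(t)}$ is $2c$-Lipschitz in $t$. On $[0,T]$ we thus have
$$\frac{d}{dt}\langle Hv,v\rangle\leq2\|dF_c\|+2c\leq10c .$$
Therefore $1/4\leq10cT$.
\end{proof}

\subsection{The case of almost minimal volume}

The following proposition is all that we shall retain from this section.

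\begin{proposition}\label{map}
For every $\delta\in(0,1)$ there is $\varepsilon=\varepsilon(X,\delta)\in(0,\delta)$ such that, if \eqref{vol} holds, there are a smooth map $F:Y\to X$ homotopic to $f$ and a compact set $\Omega\subset Y$ with $\vol(Y\setminus\Omega)\leq\delta^3$ satisfying
\begin{enumerate}
\item[(a)] $|\jac F|<1+\delta$ on $Y$;
\item[(b)] $\jac F>1-\delta$ and $\|dF\|^{n-1}<1+\delta$ on $\Omega$;
\item[(c)] $\|dF\|<4n$ on the closed $\frac1{40n}$-neighbourhood of $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $H$ and $N$ as in Lemma \ref{diff}, put $j=\det\varphi(H)\cdot\det N$. Lemma \ref{alg} gives $0<\det\varphi(H)\leq1$. The arithmetic--geometric mean inequality gives $|\det N|\leq1$, with equality only if $N^*N=I$. So $|j|\leq1$, and $j\to1$ forces $H\to\frac1nI$ and $N^*N\to I$. Hence there is $\eta=\eta(n,\delta)\in(0,\delta)$ such that
$$j\geq1-\eta\quad\Longrightarrow\quad\|H\|\leq\tfrac12\quad\text{and}\quad\|\varphi(H)N\|^{n-1}\leq1+\tfrac\delta2 .$$
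Set $c=(n-1)(1+\varepsilon)^{1/n}$, with $\varepsilon>0$ so small that
$$c<n,\qquad(1+\varepsilon)(1+\tfrac\delta2)<1+\delta,\qquad2\varepsilon\vol(X)\leq\eta\delta^3 .$$
Then $\jac F_c=(1+\varepsilon)j$. Let $\Omega=\{j\geq1-\eta\}\subset Y$. Since $F_c$ has degree one,
$$\eta\vol(Y\setminus\Omega)\leq\int_Y(1-j)=\vol(Y)-\frac{\vol(X)}{1+\varepsilon}\leq2\varepsilon\vol(X)\leq\eta\delta^3 .$$
By Lemmas \ref{diff} and \ref{lip}, $F_c$ satisfies (a), (b) and (c). These are strict inequalities on compact sets, so any smooth map $F$ sufficiently $C^1$-close to $F_c$ will do.
\end{proof}

\section{A lift of the geodesic flow}

Let $F:Y\to X$ be any smooth map, and let $\omega_Y,\omega_X$ be the volume forms. Let $Q_y:T_{F(y)}X\to T_yY$ be the adjugate of $d_yF$, that is, its transposed matrix of cofactors in positive orthonormal bases. It depends smoothly on $y$, and for $v\in T_{F(y)}X$,
\begin{equation}\label{adj}
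dF(Qv)=(\jac F)\,v,\qquad\iota_{Qv}\,\omega_Y=(dF)^*(\iota_v\,\omega_X),\qquad\|Q\|\leq\|dF\|^{n-1}.
\end{equation}
These facts are clear for invertible linear maps, where $Q=(\jac F)(dF)^{-1}$, and extend to all linear maps by continuity.

Let $UX$ be the unit tangent bundle of $X$, and consider the closed manifold
$$M=\{(y,v):y\in Y,\ v\in U_{F(y)}X\}.$$
We give it the measure $dy\,dv$, where $dv$ is the uniform probability measure on each sphere. Writing $\nabla_t$ for the covariant derivative along the curve $F(y(t))$, we define a flow on $M$ by
\begin{equation}\label{ode}
\dot y=Q_yv,\qquad\nabla_tv=0 .
\end{equation}

\begin{lemma}\label{flow}
The flow \eqref{ode} preserves $dy\,dv$. The trajectory starting at $(y,v)$ satisfies
\begin{equation}\label{geod}
F(y(t))=\exp_{F(y)}\big(\tau(t)v\big),\qquad\text{where}\quad\tau(t)=\int_0^t\jac F(y(t'))\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
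The Levi-Civita connection of $X$ gives splittings
$$T_{(y,v)}M=T_yY\oplus v^\perp,\qquad T_v(UX)=T_{F(y)}X\oplus v^\perp .$$
In these splittings the map $\pi:M\to UX$, $\pi(y,v)=v$, has differential $dF\oplus\mathrm{id}$. The flow \eqref{ode} is generated by $W=(Qv,0)$, and the geodesic flow by $Z=(v,0)$. By \eqref{adj}, $d\pi(W)=(\jac F)Z$. So $\pi$ sends our trajectory to an orbit of the geodesic flow, reparametrised by $\tau$. This is \eqref{geod}.

Let $\theta$ be the normalised volume form of the sphere, viewed on the summand $v^\perp$. The measure $dy\,dv$ is given by the form $\mu=\omega_Y\wedge\theta$, and the Liouville measure by $\mu_0=\omega_X\wedge\theta$. By \eqref{adj} again,
$$\iota_W\mu=\pi^*(\iota_Z\mu_0).$$
The form $\iota_Z\mu_0$ is closed, because the geodesic flow preserves $\mu_0$. Hence the Lie derivative $\mathcal L_W\mu=d\,\iota_W\mu$ vanishes.
\end{proof}

We can now show that the map of Proposition \ref{map} almost covers balls by balls. Let $\tF:\tY\to\tX$ be a lift of $F$.

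\begin{proposition}\label{balls}
For every $\kappa\in(0,1)$ there is $\delta=\delta(n,R,\kappa)\in(0,\kappa)$ with the following property. If $F$ and $\Omega$ are as in Proposition \ref{map}, there is a Borel set $A\subset Y$ with $\vol(Y\setminus A)\leq\kappa$ such that, for every $y\in A$, every lift $\ty$ of $y$ and every $0<r\leq R$,
\begin{align}
\vol\big(B(\tF(\ty),r)\setminus\tF(B(\ty,r))\big)&\leq\kappa,\label{up}\\
\vol\big(B(F(y),r)\setminus F(B(y,r))\big)&\leq\kappa.\label{down}
\end{align}
\end{proposition}

\begin{proof}
Put $L=(4n)^{n-1}$ and $C=R+L$. Choose $\delta>0$ with
$$L\delta<\frac1{40n},\qquad(R+1)\delta\leq\kappa,\qquad\delta V(R)+2C\delta V'(R)\leq\kappa .$$
Let $\beta(y,v)$ be the measure of the set of times $t\in[0,R]$ at which the trajectory starting at $(y,v)$ has $y(t)\notin\Omega$. Since the flow preserves the measure,
$$\int_M\beta\,dy\,dv=R\vol(Y\setminus\Omega)\leq R\delta^3 .$$
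Let $A=\{y\in\Omega:\int\beta(y,v)\,dv\leq\delta^2\}$. By Markov's inequality, $\vol(Y\setminus A)\leq\delta^3+R\delta\leq\kappa$. Fix $y\in A$ and call a direction $v$ \emph{good} if $\beta(y,v)\leq\delta$. By Markov's inequality again, the other directions have measure at most $\delta$.

Let $v$ be good. By (c) and \eqref{adj}, the curve $y(t)$ has speed at most $L$ as long as it stays in the closed $\frac1{40n}$-neighbourhood of $\Omega$. It starts in $\Omega$ and spends a time at most $\delta$ outside $\Omega$. As $L\delta<\frac1{40n}$, it cannot leave this neighbourhood during $[0,R]$. We thus have $|\dot y|\leq1+\delta$ and $\jac F\geq1-\delta$, except during a time at most $\delta$, when $|\dot y|\leq L$ and $\jac F\geq-1-\delta$. If $\ty(t)$ is the lift of $y(t)$ starting at $\ty$, it follows that for $t\in[0,R]$,
\begin{align*}
\rho(\ty,\ty(t))&\leq(1+\delta)t+L\delta\leq t+C\delta,\\
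\tau(t)&\geq(1-\delta)t-2\delta\geq t-C\delta .
\end{align*}

Let $0\leq\ell<r-2C\delta$. By the intermediate value theorem, $\tau(t)=\ell$ for some $t\in[0,\ell+C\delta]$. For this $t$ we have $\ty(t)\in B(\ty,r)$, and lifting \eqref{geod} gives $\tF(\ty(t))=\exp_{\tF(\ty)}(\ell v)$.

So a point of $B(\tF(\ty),r)$ which is missed by $\tF(B(\ty,r))$ lies either in a direction which is not good, or in the outer shell of width $2C\delta$. In polar coordinates these two sets have volumes at most $\delta V(R)$ and $2C\delta V'(R)$. This proves \eqref{up}.

The covering projections send balls onto balls of the same radius. Hence the set in \eqref{down} is contained in the projection of the set in \eqref{up}, and \eqref{down} follows.
\end{proof}

\section{The map $F:Y\to X$ is almost isometric}

\begin{proof}[Proof of Theorem \ref{close}]
We may assume that $s$ is less than $1/3$ and less than the injectivity radius of $X$. Balls of radius $s$ in $X$ then have volume $V(s)$. Choose $\kappa\in(0,1)$ with
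\begin{equation}\label{kappa}
\kappa\Big(2+3\vol(X)+V(R)+\frac{4V(3s)}{V(s)}\Big)<V(s).
\end{equation}
Take $\delta$ from Proposition \ref{balls} and then $\varepsilon$ from Proposition \ref{map}, so that $\varepsilon<\delta<\kappa$. These numbers depend only on $X$ and $s$. Assume \eqref{vol}, and let $F$ and $A$ be given by the two propositions. The map $F$ is onto, since it has degree one, and $|\jac F|\leq1+\kappa$.

\medskip\noindent
\textbf{Step 1:} \emph{for $y,y'\in A$ we have $\rho(y,y')\leq\rho_0(F(y),F(y'))+2s$.}

Put $r=\rho_0(F(y),F(y'))+s\leq R$, so that $B(F(y'),s)\subset B(F(y),r)$. By \eqref{down}, every point of $B(F(y'),s)$ outside a set of volume at most $2\kappa$ has a preimage in $B(y,r)$ and a preimage in $B(y',s)$. If these two balls were disjoint, \eqref{area} would give
$$\vol(X)+V(s)-2\kappa\leq\int_Y|\jac F|\leq(1+\kappa)^2\vol(X)\leq(1+3\kappa)\vol(X),$$
contrary to \eqref{kappa}. So they meet, and $\rho(y,y')\leq r+s$.

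\medskip\noindent
\textbf{Step 2:} \emph{for $y,y'\in A$ we have $\rho_0(F(y),F(y'))\leq\rho(y,y')+2s$.}

Put $r=\rho(y,y')+s$. By Step 1, $r\leq\diam(X)+3s\leq R$. Choose lifts with $\rho(\ty,\ty')=\rho(y,y')$, so that $B(\ty',s)\subset B(\ty,r)$. By \eqref{up}, the image of $B(\ty,r)$ covers each of $B(\tF(\ty),r)$ and $B(\tF(\ty'),s)$ up to volume $\kappa$. If these two balls were disjoint, \eqref{area} and Bishop's inequality would give
$$V(r)+V(s)-2\kappa\leq\vol\tF(B(\ty,r))\leq(1+\kappa)V(r),$$
contrary to \eqref{kappa}. So they meet, and $\rho_0(F(y),F(y'))\leq\rho_0(\tF(\ty),\tF(\ty'))\leq r+s$.

\medskip\noindent
\textbf{Step 3:} \emph{$F(A)$ is $s$-dense in $X$, and $A$ is $s$-dense in $Y$.}

The complement of $F(A)$ is contained in $F(Y\setminus A)$, which has volume at most $2\kappa<V(s)$. It thus contains no ball of radius $s$. In particular $A$ is not empty.

Suppose that some point of $Y$ is at distance at least $s$ from $A$. As $Y$ is connected, some point $z$ is at distance exactly $s$. Then $B(z,s)$ misses $A$, while $B(z,3s)$ contains $B(y,s)$ for some $y\in A$. By \eqref{area} and \eqref{down}, $\vol B(y,s)\geq(V(s)-\kappa)/2\geq V(s)/4$. The Bishop--Gromov inequality now gives
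$$\kappa\geq\vol B(z,s)\geq\frac{V(s)}{V(3s)}\cdot\frac{V(s)}4,$$
contrary to \eqref{kappa}.

\medskip
By Steps 1 and 2, $F$ changes distances between points of $A$ by at most $2s$. Hence $\dgh(A,F(A))\leq s$ for the restricted distances. With Step 3 this gives $\dgh(Y,X)\leq3s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $f$ is homotopic to a diffeomorphism $\psi$, the metric $\psi^*g_0$ satisfies \eqref{ric} and \eqref{vol}.

For the converse, recall Mostow's theorem: a homotopy equivalence between closed hyperbolic manifolds of dimension $n\geq3$ is homotopic to an isometry. Recall also that the volumes of closed hyperbolic $n$-manifolds have a positive lower bound, by the Margulis lemma (see \cite{BP} for both facts). Cheeger's theorem \cite{Ch} states that closed $n$-manifolds with bounded sectional curvature, bounded diameter and volume bounded below fall into finitely many diffeomorphism types. So, up to isometry, there are only finitely many $X$ of dimension $n$ and diameter at most $D$. Let $\varepsilon(n,D)$ be the least of the corresponding numbers $\varepsilon(X,s_X/4)$ of Theorem \ref{close}.

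If $g$ satisfies \eqref{ric} and \eqref{vol}, Theorems \ref{close} and \ref{stab} provide a diffeomorphism $\psi:X\to Y$. The map $f\circ\psi:X\to X$ has degree $\pm1$, so it induces a surjective endomorphism of $\pi_1(X)$. By Malcev's theorem \cite{Ma}, a surjective endomorphism of a finitely generated linear group is injective. As $X$ is aspherical, $f\circ\psi$ is a homotopy equivalence, hence homotopic to an isometry $h$. Thus $f$ is homotopic to the diffeomorphism $h\circ\psi^{-1}$.
\end{proof}

\end{document}
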